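# When Čech descent suffices for unbounded complexes of sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fibrant objects of the local projective model structure on presheaves of complexes are those satisfying descent for all hypercovers. We show that, on any site, hypercovers other than Čech covers are needed only over objects that carry an infinite nonvanishing Yoneda product. We give necessary and sufficient conditions for Čech descent alone to suffice on the Zariski, Nisnevich and étale sites of any qcqs scheme, and on any paracompact Hausdorff space. On such a space, hypercovers can always be replaced by sequences of open covers, and the ∞-topos of sheaves is hypercomplete if and only if the space has property C.

## 1. Introduction

Let $\mathcal C$ be a small site and $\Lambda$ a commutative ring. A *complex* is an unbounded complex of presheaves of $\Lambda$-modules. Grading is homological, $[1]$ raises degrees, and $a$ denotes sheafification.

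A complex $K$ satisfies *Čech descent* if $K(c)\to R\mathrm{Hom}(\Lambda(R),K)$ is a quasi-isomorphism for every covering sieve $R$ on every object $c$. We say that *Čech descent suffices* for $(\mathcal C,\Lambda)$ if every such $K$ is fibrant in the local projective model structure. Equivalently, the natural functor $\mathrm{Sh}(\mathcal C;D(\Lambda))\to D(\mathrm{Sh}(\mathcal C,\Lambda))$ is an equivalence.

### Known results

The main theorem of Choudhury–Gallauer [CG, Thm. 5.7], proved earlier by Hinich [Hi], says that $K$ is fibrant if and only if it satisfies descent for all hypercovers. The fibrations are the surjections with fibrant kernel. The simplicial version is due to Dugger–Hollander–Isaksen [DHI].

Čech descent does not suffice in general: see [DHI, App. A] and, for the Hilbert cube, [HTT, 6.5.4.8]. The best general results I know in the positive direction are sufficient conditions that bound a dimension.

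* **Lurie** [HTT, 7.2.3.6, 7.2.1.12]. On a paracompact space of finite covering dimension, Čech descent implies hyperdescent, even for sheaves of spaces. (The same conclusion is known for CW complexes.)
* **Clausen–Mathew** [CM, Thm. 1.7]. The same holds on the Zariski and Nisnevich sites of a quasi-compact quasi-separated (qcqs) scheme of finite Krull dimension.
* **Clausen–Mathew** [CM, Cor. 1.10]. For complexes, it holds on the étale site of such a scheme if the virtual cohomological dimensions of the residue fields are *uniformly bounded*.

For recent work relating cohomological dimension to hypercompleteness, see Clausen [Cl] and Land–Volpe [LV]. I do not claim as new the case of finite cohomological dimension on coherent sites or locally compact spaces.

### New results

**Definition.** An object $c\in\mathcal C$ is *$\Lambda$-nilpotent* if the following holds. For all sheaves of $\Lambda$-modules $F_0,F_1,\dots$, all $e_n\in\mathrm{Ext}^1(F_n,F_{n+1})$ and all $x\in H^i(c,F_0)$, there is an $n$ with
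$$e_{n-1}\cdots e_0\,x=0\quad\text{in } H^{i+n}(c,F_n).$$

Objects of finite cohomological dimension are nilpotent. The converse fails (§7).

**Theorem A (arbitrary sites).**

1. If $K$ satisfies Čech descent and $c$ is $\Lambda$-nilpotent, then $K(c)\simeq R\Gamma(c,aK)$.
2. $K$ is fibrant if and only if it satisfies Čech descent and descent for the hypercovers of those objects that are not $\Lambda$-nilpotent.
3. If every object has a covering sieve consisting of $\Lambda$-nilpotent objects, then Čech descent suffices.
4. If Čech descent suffices for $\mathbb Q$ and every $\mathbb F_p$, then it suffices for every $\Lambda$.

Part 2 sharpens the theorem of [CG, Hi] with no hypothesis on the site. On the standard small sites of algebraic geometry, nilpotence is also necessary.

**Theorem B (schemes).** Let $X$ be a qcqs scheme, and consider its small sites of finitely presented objects.

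1. On the Zariski or Nisnevich site, Čech descent suffices if and only if every object is $\Lambda$-nilpotent.
2. On the étale site, Čech descent suffices if and only if every object with no formally real residue field is $\Lambda$-nilpotent.
3. Suppose that $X$ has finite Krull dimension and that $\mathrm{vcd}_p\,\kappa(x)<\infty$ for each point $x$ and prime $p$. Then Čech descent suffices on the étale site for every $\Lambda$.

Part 3 removes the uniformity, in both $x$ and $p$, from [CM, Cor. 1.10].

On topological spaces we can dispense with hypercovers entirely. Let $\mathfrak U=(\mathcal U_n)_{n\ge0}$ be a sequence of open covers $\mathcal U_n=(U_\alpha)_{\alpha\in A_n}$ of an open set $U$, with disjoint index sets. A *$k$-simplex* of $\mathfrak U$ is a tuple $\sigma=(\alpha_0,\dots,\alpha_k)$ with $\alpha_i\in A_{n_i}$ and $n_0<\dots<n_k$. Put $U_\sigma=\bigcap_i U_{\alpha_i}$. We say that $K$ satisfies *sequential descent* if
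$$K(U)\to \mathrm{Tot}^{\Pi}\Big(\prod_{\dim\sigma=0}K(U_\sigma)\to\prod_{\dim\sigma=1}K(U_\sigma)\to\cdots\Big)$$
is a quasi-isomorphism for all $U$ and $\mathfrak U$. For presheaves of spaces, use the corresponding homotopy limit.

In the next three theorems, $X$ is any paracompact Hausdorff space.

**Theorem C.** A presheaf of complexes or of spaces on $X$ satisfies hyperdescent if and only if it satisfies sequential descent.

**Theorem D.** The following are equivalent.

1. Čech descent suffices for $(X,\Lambda)$.
2. Every exact unbounded complex of fine sheaves of $\Lambda$-modules has exact global sections.
3. For all sheaves of $\Lambda$-modules $F_n$ and classes $x_n\in H^1(X,F_n)$, $n\ge0$, there is an open cover $V_0\subset V_1\subset\cdots$ of $X$ such that $x_0\cup\dots\cup x_n$ vanishes on $V_n$ for every $n$.

Here the product lies in $H^{n+1}(X,F_0\otimes\dots\otimes F_n)$. For compact $X$, condition 3 says that every infinite sequence of degree-one classes has a vanishing finite cup product.

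Recall that $X$ has *property C* (Haver; Addis–Gresham [AG]) if, for every sequence of open covers $\mathcal U_n$, there are families $\mathcal V_n$ of pairwise disjoint open sets such that each member of $\mathcal V_n$ lies in a member of $\mathcal U_n$ and $\bigcup_n\mathcal V_n$ covers $X$.

**Theorem E.** The ∞-topos $\mathrm{Sh}(X)$ is hypercomplete if and only if $X$ has property C.

This turns Lurie's sufficient condition into a characterization. On a general site I prove only the sufficient conditions of Theorem A.

**Borrowed ideas.** The cone construction in Lemma 5.1 adapts the selection arguments for C-spaces of Uspenskij [Us] and Gutev [Gu]. Compare also [DAG, Lemma 3.3.16]. The use of nilpotence to control descent follows [MNN, CM].

## 2. Preliminaries

Let $\mathcal P$ be the derived ∞-category of presheaves of $\Lambda$-modules. Let $L$ be its localization onto the complexes satisfying Čech descent, which we call *Čech complexes*. Write $K\to K^h$ for a fibrant replacement, so that $K^h(c)=R\Gamma(c,aK)$.

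A complex is *locally acyclic* if its homology sheaves vanish. Fibrant complexes are Čech. So if $K$ is Čech, the cone of $K\to K^h$ is a locally acyclic Čech complex. Hence Čech descent suffices if and only if every locally acyclic Čech complex is objectwise acyclic.

The first two lemmas are standard.

**Lemma 2.1.** If the homology presheaves of $K$ vanish in large degrees, then $LK\simeq K^h$. For two such complexes, the maps $LK\to LK'$ are therefore the maps $aK\to aK'$ in the derived category of sheaves.

*Proof.* A presheaf $F$ with $aF=0$ is a quotient of a sum of presheaves $\Lambda(c)/\Lambda(R)$, with $R$ a covering sieve. The kernel again has zero sheafification, so $F$ has a left resolution by such sums. This resolution is the colimit of its finite stupid truncations, so $LF=0$.

By extensions and the formula $N=\mathrm{colim}\,\tau_{\ge -n}N$, the functor $L$ kills every locally acyclic $N$ whose homology vanishes in large degrees. Apply this to the cone of a local equivalence from $K$ to a complex of injective sheaves that vanishes in large degrees. Such a complex is fibrant. ∎

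**Lemma 2.2.** Let $\mathcal C$ have fibre products. Let $\mathcal B$ be a full subcategory, closed under fibre products, whose objects cover every object of $\mathcal C$. Let $\mathcal K$ be a class of covering families in $\mathcal B$, stable under base change in $\mathcal B$, such that every covering sieve on an object of $\mathcal B$ contains a member of $\mathcal K$.

If a presheaf $F$ of complexes or spaces satisfies descent for the members of $\mathcal K$, then there is a map $F\to F^+$, with $F^+$ satisfying Čech descent, that is an equivalence on $\mathcal B$. In particular it is a local equivalence.

*Proof.* Let $F^+$ be the homotopy right Kan extension of $F|_{\mathcal B}$. Call a map of presheaves on $\mathcal B$ *good* if mapping into $F|_{\mathcal B}$ inverts it. A map is good if all its pullbacks to representables are good.

Let $R$ be a covering sieve on $b\in\mathcal B$, and let $R'\subset R|_{\mathcal B}$ be generated by a member of $\mathcal K$. Both $R'\to b$ and $R'\to R|_{\mathcal B}$ are good, so $R|_{\mathcal B}\to b$ is good. By pullback, $R|_{\mathcal B}\to c|_{\mathcal B}$ is good for every covering sieve $R$ on any $c\in\mathcal C$. This is Čech descent for $F^+$. ∎

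**Lemma 2.3.** Let $N$ be locally acyclic and $z\in N_0(c)$ a cycle. There is a local trivial fibration of simplicial presheaves $Y_z\to c$ with the following property. For every map $S\to Y_z$ of semi-simplicial presheaves, the composite $\Lambda(S)\to\Lambda(c)\xrightarrow{z}N$ is null-homotopic.

*Proof.* Let $C_*(\Delta^k)$ be the normalized chains, with augmentation $\epsilon$ and top simplex $\iota$. A $k$-simplex of $Y_z(d)$ is a morphism $\varphi:d\to c$ together with a degree-one map $t:C_*(\Delta^k)\to N(d)$ satisfying
$$\partial t+t\partial=(\varphi^*z)\,\epsilon .$$
To extend such data from $\partial\Delta^k$ to $\Delta^k$, one must write the cycle $(\varphi^*z)\epsilon(\iota)-t(\partial\iota)$ as a boundary. This is possible locally. Given $S\to Y_z$, the null-homotopy is $\sigma\mapsto t_\sigma(\iota)$. ∎

## 3. Proof of Theorem A

Let $N$ be a locally acyclic Čech complex, for instance the cone of $K\to K^h$ with $K$ Čech. To prove that $N(c)$ is acyclic it is enough, after shifting, to treat a cycle $z\in N_0(c)$.

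**(1)** Consider the subcomplexes
$$N^{(n)}=(N_n\to\dots\to N_1\to Z_0N),\qquad N^{(0)}=Z_0N.$$
The only homology sheaf of $N^{(n)}$ is $F_n=aZ_nN$, in degree $n$. By Lemma 2.1, $LN^{(n)}\simeq LF_n[n]$, and the inclusion $N^{(n)}\subset N^{(n+1)}$ defines a class $e_n\in\mathrm{Ext}^1(F_n,F_{n+1})$.

The cycle $z$ defines $x\in H^0(c,F_0)$. Its image in $H_0(LN^{(n)}(c))=H^n(c,F_n)$ is $e_{n-1}\cdots e_0x$, which vanishes for some $n$. Since $N$ is Čech, $N^{(n)}\to N$ factors through $LN^{(n)}$. Thus $[z]=0$.

**(2)** The conditions are necessary by [CG]. Conversely, let $N$ be the cone of $K\to K^h$. By (1), we need only treat a non-nilpotent $c$. Then $N$ satisfies descent for the hypercovers of $c$.

Apply the small object argument for the maps $\partial\Delta^k\times d\to\Delta^k\times d$, $d\in\mathcal C$. It gives an objectwise trivial fibration $c_\bullet\to Y_z$ in which each $c_k$ is a coproduct of representables. The composite $c_\bullet\to c$ is a local trivial fibration, hence a hypercover. By Lemma 2.3, $[z]$ vanishes in $H_0N(c_\bullet)\cong H_0N(c)$.

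**(3)** The complex $N(c)$ is the homotopy limit of $N$ over a covering sieve. By (1), we can choose the sieve so that all terms are acyclic.

**(4)** Regard $N$ as a complex of presheaves of abelian groups. Then $N\otimes^{L}_{\mathbb Z}\mathbb F_p$ is the cone of multiplication by $p$. It is therefore a locally acyclic Čech complex of $\mathbb F_p$-modules, and so is acyclic. As this holds for all $p$, the map $N\to N\otimes\mathbb Q$ is an objectwise quasi-isomorphism. So $N\otimes\mathbb Q$ is Čech and locally acyclic, hence acyclic. ∎

## 4. Proof of Theorem B

For a sequence $e=(e_n\in\mathrm{Ext}^1(F_n,F_{n+1}))_n$, form the following colimit in $\mathcal P$:
$$T(e)=\mathrm{colim}\,(LF_0\to LF_1[1]\to LF_2[2]\to\cdots).$$
It is locally acyclic, and $H_{-i}T(e)(c)=\mathrm{colim}_n H^{i+n}(c,F_n)$. Applying the definition of nilpotence to the tails of $e$, we get
$$c\text{ is $\Lambda$-nilpotent}\iff T(e)(c)\text{ is acyclic for all }e.\tag{$*$}$$

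**Proof of (1).** Sufficiency is Theorem A(3). For necessity we use Voevodsky's theorem [AHW, Thm. 3.2.5]. On these sites, a complex is Čech if and only if it is acyclic on $\emptyset$ and sends distinguished squares to homotopy pullbacks. These conditions are stable under colimits in $\mathcal P$, so $T(e)$ is Čech. If Čech descent suffices, $T(e)$ is acyclic, and $(*)$ applies. ∎

Étale descent involves infinite limits, so we need a further argument. Call a scheme *non-real* if none of its residue fields is formally real.

**Lemma 4.1.** Let $Y$ be a non-real qcqs scheme and $(U_i\to Y)$ a finite covering family of finitely presented étale maps. Let $M=\ker(\bigoplus_i\mathbb Z_{U_i}\to\mathbb Z_Y)$, and let $w:\mathbb Z_Y\to M[1]$ be the extension class. Then $w^{\otimes n}=0$ for some $n$.

*Proof.* The stalks of $M$ are free, so $M$ is flat. The objects $A$ of the derived category such that $\mathrm{id}_A\otimes w^{\otimes n}=0$ for some $n$ form a thick subcategory $\mathcal N$; the exponents add in extensions. We must show that $\mathbb Z\in\mathcal N$.

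*The case of a field.* The cover is a nonempty finite set $S$ with an action of the absolute Galois group $G$. By Artin–Schreier, $G$ is torsion-free. Let $H$ be an open normal subgroup acting trivially on $S$. The set
$$\{g^p: g\in G\setminus H,\ p\text{ a prime dividing }[G:H]\}$$
is compact and does not contain $1$. Choose an open normal subgroup $H'$ of $G$, contained in $H$, that avoids it. Every element of prime order in $\Gamma=G/H'$ then lies in $H/H'$.

So every elementary abelian subgroup of $\Gamma$ acts trivially on $S$. The class $w$, viewed in $D(\mathbb Z\Gamma)$, therefore restricts to zero on every such subgroup. By the projection formula, $\mathrm{id}_A\otimes w=0$ whenever $A$ is induced from such a subgroup.

Carlson's theorem [Ca] (see also [MNN]) says that, for any finite group $\Gamma$, the module $\mathbb Z$ lies in the thick subcategory of $D(\mathbb Z\Gamma)$ generated by modules induced from elementary abelian subgroups. Hence $w^{\otimes n}=0$ in $D(\mathbb Z\Gamma)$ for some $n$. Now inflate to $G$.

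*The general case.* For $y\in Y$, the scheme $\mathrm{Spec}\,\kappa(y)$ is a cofiltered limit of affine, finitely presented, locally closed subschemes containing $y$. By continuity of étale cohomology, a power of $w$ vanishes on one of them, say $Z_y$.

The constructible topology is compact, so finitely many $Z_y$ cover $Y$. Choose a finite filtration of $Y$ by quasi-compact opens such that each stratum $j:Z\to Y$ lies in some $Z_y$. The projection formula gives $j_!\mathbb Z\in\mathcal N$. Since $\mathbb Z_Y$ is an iterated extension of these sheaves, it lies in $\mathcal N$. ∎

**Proof of (2).** Let $\mathcal B$ be the category of non-real objects. Any object that maps to an object of $\mathcal B$ is in $\mathcal B$. Every $U$ is covered by the non-real objects $U\times\mathrm{Spec}\,\mathbb Z[1/2,\sqrt{-1}]$ and $U\times\mathrm{Spec}\,\mathbb Z[1/3,\zeta_3]$. Sufficiency thus follows from Theorem A(3).

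For necessity, we show that $T(e)$ satisfies descent for each finite covering family $(U_i\to Y)$ with $Y\in\mathcal B$. Work with presheaves of abelian groups on the étale site of $Y$. Let $R$ be the sieve generated by the family, and put
$$Q=\mathrm{cone}\Big(\bigoplus_i\mathbb Z(U_i)\to\mathbb Z\Big),\qquad u:\mathbb Z\to Q.$$
On objects of $R$ the map $u$ is null-homotopic, and on all other objects it is an isomorphism. Hence $\mathrm{colim}_mQ^{\otimes m}\simeq\mathbb Z/\mathbb Z(R)$, where the transition maps are $\mathrm{id}\otimes u$.

The sheafification of $u$ is $\pm w$. By Lemmas 4.1 and 2.1, there is an $n$ such that every map $Q^{\otimes m}\to Q^{\otimes(m+n)}$ becomes null after applying $L$. So the maps
$$H_*R\mathrm{Hom}(Q^{\otimes(m+n)},K)\to H_*R\mathrm{Hom}(Q^{\otimes m},K)$$
vanish for all Čech complexes $K$.

Each $Q^{\otimes m}$ is a bounded complex of finite sums of representables. These maps therefore also vanish for the filtered colimit $K=T(e)$. The Milnor sequence gives $R\mathrm{Hom}(\mathbb Z/\mathbb Z(R),T(e))=0$, which is the required descent.

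By Lemma 2.2, $T(e)$ agrees on $\mathcal B$ with a locally acyclic Čech complex. If Čech descent suffices, then $T(e)$ is acyclic on $\mathcal B$, and $(*)$ applies. ∎

**Proof of (3).** By Theorem A(4), we may assume that $\Lambda$ is $\mathbb Q$ or $\mathbb F_p$. By (2), it suffices to show that every non-real object $U$ is nilpotent.

Let $v$ be a point of an étale $U$-scheme $V$. The Galois group of $\kappa(v)$ is torsion-free and has finite $\mathrm{vcd}_p$. It therefore has finite $\mathrm{cd}_p$, by Serre's theorem [Sr]. With rational coefficients its cohomological dimension is zero.

As in (1), $T(e)$ satisfies Nisnevich Čech descent. The homology of its Nisnevich stalk at $(V,v)$ is
$$\mathrm{colim}_nH^{i+n}_{\text{ét}}(\mathcal O^h_{V,v},F_n)=\mathrm{colim}_nH^{i+n}(\kappa(v),F_n)=0.$$
Since $U$ has finite Krull dimension, [CM, Thm. 1.7] shows that $T(e)(U)$ is acyclic. Now apply $(*)$. ∎

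## 5. Proofs of Theorems C and E

Let $X$ be paracompact Hausdorff. We use the following standard facts. Cozero subsets of $X$ are paracompact and form a basis closed under finite intersections. Every open cover of a cozero set has a locally finite refinement by cozero sets.

So Lemma 2.2 applies to the cozero sets and their locally finite covers. Moreover, a map between presheaves satisfying Čech descent is an equivalence as soon as it is one on cozero sets.

For a cover $(V_i)$ with totally ordered index set, the *ordered Čech nerve* has $k$-simplices $\coprod_{i_0<\dots<i_k}V_{i_0}\cap\dots\cap V_{i_k}$. It is objectwise equivalent to the sieve generated by the cover.

For a sequence $\mathfrak U$ of covers of $U$, let $J(\mathfrak U)$ be the semi-simplicial presheaf with $J_k=\coprod_{\dim\sigma=k}U_\sigma$. Sequential descent says that $F(U)\simeq\mathrm{Map}(J(\mathfrak U),F)$.

Let $J^\circ\subset J$ consist of the summands with $U_\sigma\neq\emptyset$. If $F(\emptyset)$ is contractible, then $\mathrm{Map}(J,F)\simeq\mathrm{Map}(J^\circ,F)$. The same remark applies to ordered Čech nerves.

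**Lemma 5.1.** Let $G$ be a simplicial presheaf on $X$ whose stalks are contractible Kan complexes. Then there are a sequence $\mathfrak U$ of open covers of $X$ and a semi-simplicial map $J^\circ(\mathfrak U)\to G$.

*Proof.* We construct locally finite covers $\mathcal U_n$ inductively. Put $Z_\sigma=\bigcap_i\overline{U_{\alpha_i}}$. For each $k$-simplex $\sigma$ with $Z_\sigma\ne\emptyset$, we also construct an open set $W_\sigma\supset Z_\sigma$ and a section $g_\sigma\in G_k(W_\sigma)$ such that
$$W_\sigma\subset W_{d_i\sigma},\qquad d_ig_\sigma=g_{d_i\sigma}|_{W_\sigma}.$$

Suppose this is done for $\mathcal U_0,\dots,\mathcal U_{n-1}$, where $n\geq 0$. For $x\in X$, the simplices $\sigma$ with $x\in Z_\sigma$ form a finite semi-simplicial set $S_x$. The germs of the $g_\sigma$ define a map $S_x\to G_x$. Since $G_x$ is a contractible Kan complex, this map extends to the cone on $S_x$, whose new simplices are $(*)$ and $(\sigma,*)$.

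The extension consists of finitely many germs satisfying finitely many equations. So there is an open neighbourhood $V_x$ of $x$, contained in $W_\sigma$ for all $\sigma\in S_x$, on which these germs are represented by sections satisfying the equations. By local finiteness, we may assume that $V_x$ misses every previously constructed $\overline{U_\alpha}$ that does not contain $x$.

Choose a locally finite open cover $\mathcal U_n=(U_\beta)$ and points $x(\beta)$ with $\overline{U_\beta}\subset V_{x(\beta)}$. If $Z_{(\sigma,\beta)}\neq\emptyset$, then $\overline{U_\alpha}$ meets $V_{x(\beta)}$ for each vertex $\alpha$ of $\sigma$. Hence $\sigma\in S_{x(\beta)}$.

Put $W_{(\sigma,\beta)}=V_{x(\beta)}$, and let $g_{(\sigma,\beta)}$ be the section chosen there for $(\sigma,*)$. For the vertex $(\beta)$, use the section chosen for $(*)$. This completes the induction. The restrictions $g_\sigma|_{U_\sigma}$ define the required map. ∎

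Sequential descent implies Čech descent. Indeed, $J(\mathfrak U)(V)$ is the join of the sets $\{\alpha\in A_n:V\subset U_\alpha\}$, and an infinite join of nonempty sets is contractible. So for a constant sequence, $J(\mathfrak U)$ is equivalent to the sieve generated by the cover.

**Lemma 5.2.** Let "descent" mean either Čech descent or sequential descent. Suppose that, on each cozero set $U$, every presheaf of spaces that satisfies descent and has contractible stalks has a section over $U$. Then every presheaf of spaces $F$ on $X$ that satisfies descent is a hypersheaf.

*Proof.* Let $G$ be a presheaf on a cozero set $U$ as in the hypothesis, and let $\gamma:S^k\to G(U)$. The presheaf whose value on $V$ is the space of extensions of $\gamma|_V$ to $D^{k+1}$ also satisfies descent and has contractible stalks. So it has a section. It follows that $G(U)$ is contractible.

The hypersheafification $F\to F^h$ is a stalkwise equivalence. For $s\in F^h(U)$, its homotopy fibre over $s$ is a presheaf on $U$ with contractible stalks.

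This fibre satisfies descent, because $F^h$ satisfies both kinds of descent. To see the latter, note that the stalks of $J(\mathfrak U)$ at points of the covered open set are infinite joins of nonempty sets. So the augmentation of $J(\mathfrak U)$ is a stalkwise equivalence.

By the first paragraph, $F(U)\to F^h(U)$ has contractible fibres for every cozero $U$. Hence $F\simeq F^h$. ∎

**Proof of Theorem C.** We have just seen that hypersheaves satisfy sequential descent. Conversely, let $G$ satisfy sequential descent on a cozero set $U$ and have contractible stalks. Apply Lemma 5.1 to an objectwise Kan model of $G$. It gives a point of $\mathrm{Map}(J^\circ(\mathfrak U),G)\simeq G(U)$. Lemma 5.2 now proves the theorem for spaces.

A complex $K$ satisfies either descent condition if and only if all the presheaves of spaces $\Omega^\infty(K[m])$, $m\in\mathbb Z$, do. This proves the theorem for complexes. ∎

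**Proof of Theorem E.** *Suppose that $X$ has property C.* We first check that each cozero set $U$ has it too. Write $U=\bigcup_m Z_m$ with $Z_m$ closed in $X$, and partition $\mathbb N$ into infinite sets $I_m$. Given covers $\mathcal U_n$ of $U$, apply property C to $(\mathcal U_n\cup\{X\setminus Z_m\})_{n\in I_m}$ and keep only the resulting sets that meet $Z_m$. Doing so for all $m$ gives the required families.

Let $G$ satisfy Čech descent on $U$ and have contractible stalks. Lemma 5.1 gives a map $J^\circ(\mathfrak U)\to G$. Choose disjoint families $\mathcal V_n$ for $\mathfrak U$ as in property C, together with refinement maps $\mathcal V_n\to A_n$. Totally order $\mathcal V=\coprod_n\mathcal V_n$ so that $\mathcal V_0<\mathcal V_1<\cdots$.

An increasing tuple with nonempty intersection has at most one entry in each $\mathcal V_n$. So the nonempty part of the ordered Čech nerve of $\mathcal V$ maps to $J^\circ(\mathfrak U)$, and hence to $G$. Čech descent gives a section of $G$ over $U$. By Lemma 5.2, $\mathrm{Sh}(X)$ is hypercomplete.

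*Suppose that $\mathrm{Sh}(X)$ is hypercomplete.* Let $\mathfrak U$ be a sequence of covers of $X$, and put $A=\coprod_n A_n$. Let $E\subset X\times[0,1]^A$ be the subspace of pairs $(x,t)$ such that:

* $t\ne0$;
* $t_\alpha>0$ implies $x\in U_\alpha$;
* for each $n$, at most one $\alpha\in A_n$ has $t_\alpha>0$.

A continuous section of $E\to X$ gives the families $\mathcal V_n=(\{t_\alpha>0\})_{\alpha\in A_n}$ required by property C. We construct such a section.

Let $F(V)$ be the Kan complex whose $k$-simplices are the continuous maps $V\times|\Delta^k|\to E$ over $X$. We claim that $F$ satisfies descent for every locally finite open cover $(V_i)$ of a paracompact open set $V$. The relevant homotopy limit is the simplicial set of maps over $X$ from
$$B=\Big(\coprod_{i_0<\dots<i_k}(V_{i_0}\cap\dots\cap V_{i_k})\times|\Delta^k|\Big)\Big/\sim$$
to $E$. The projection $B\to V$ is a homotopy equivalence over $V$, by Segal's argument [Se, Prop. 4.1]. Namely, a subordinate partition of unity gives a section, and the fibrewise linear homotopy deforms $B$ onto it. This proves the claim.

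Lemma 2.2 gives a sheaf $F^+$ with $F^+(X)\simeq F(X)$. By hypothesis it is a hypersheaf, so
$$F(X)\simeq\mathrm{Map}(J(\mathfrak U),F^+).$$
The right side is nonempty. Indeed, the maps
$$U_\sigma\times|\Delta^k|\to E,\qquad (x,\tau)\mapsto\Big(x,\sum_i\tau_i\delta_{\alpha_i}\Big)$$
are compatible with faces and define $J(\mathfrak U)\to F\to F^+$. So $E\to X$ has a section. ∎

## 6. Proof of Theorem D

We call a sheaf $F$ *fine* if it has the following property. For every paracompact open $V$ and every locally finite open cover $(V_i)$ of $V$, there are endomorphisms $\rho_i$ of $F|_V$ with $\sum_i\rho_i=1$, each vanishing outside a closed subset of $V$ contained in $V_i$.

Sheaves of the form $V\mapsto\prod_{x\in V}M_x$ are fine: multiply by the indicator functions of a partition subordinate to a closed shrinking of the cover. Direct sums of fine sheaves are fine, as one sees by first shrinking the cover.

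**(1) ⇒ (2).** Let $T$ be a complex of fine sheaves, and let $(V_i)$ be a locally finite open cover of a cozero set $V$. Let $\mathcal A^p_q$, for $p\ge-1$, be the sheaves on $V$ of augmented alternating Čech $p$-cochains with values in $T_q$.

The usual formula $(hs)_{i_0\dots i_{p-1}}=\sum_i\rho_i(s_{i\,i_0\dots i_{p-1}})$ gives $\delta h+h\delta=1$. On $\mathcal A=\mathrm{Tot}^\Pi\mathcal A^\bullet_\bullet$, with total differential $D$, we obtain
$$Dh+hD=1+\eta,$$
where $\eta$ lowers the Čech degree by one.

By local finiteness, the Čech degree is locally bounded. So $\eta$ is locally nilpotent, and $1+\eta$ is an automorphism of the complex of sheaves $\mathcal A$. It is null-homotopic, so $\mathcal A(V)$ is acyclic. This is descent for the cover.

By Lemma 2.2, $T(X)\simeq T^+(X)$ for a Čech complex $T^+$ locally equivalent to $T$. If $T$ is exact, then $T^+$ is acyclic by (1).

**(2) ⇒ (3).** Put $G_n=F_0\otimes\dots\otimes F_n$ and $s_n=x_0\cup\dots\cup x_n$. Let $I_n$ be a resolution of $G_n[n+1]$ by sheaves $V\mapsto\prod_{x\in V}M_x$ with all $M_x$ injective. Cup product with $x_{n+1}$ is represented by a chain map $f:I_n\to I_{n+1}$ that takes $s_n\in H_0I_n(X)$ to $s_{n+1}$.

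Let $I=\bigoplus_nI_n$, with the sum taken in sheaves. The cone of $1-f:I\to I$ is a complex of fine sheaves. It is exact, because its homology sheaves are the colimits of those of the $I_n$. By (2), $1-f$ is a quasi-isomorphism on $I(X)$.

So there is a cycle $y=(y_n)\in I(X)$ such that $(1-f)y$ represents $(s_0,0,0,\dots)$. Projecting to the summands gives $[y_n]=s_n$ for all $n$. Locally, only finitely many $y_n$ are nonzero. Take $V_n$ to be the largest open set on which $y_m=0$ for all $m\ge n$.

**(3) ⇒ (1).** If $K$ is Čech, so is $K(V\cap-)$ for every open $V$. Hence $L$ is compatible with derived tensor products, and the Čech complexes form a symmetric monoidal category with unit $\mathbf 1=L\Lambda(X)$. In Step 1 we work in this category and omit $L$ from the notation.

*Step 1: a vanishing statement.* For a sequence $\mathfrak U$ of covers of $X$, put
$$Q_n=\mathrm{cone}\Big(\bigoplus_{\alpha\in A_n}\Lambda(U_\alpha)\to\Lambda(X)\Big),\qquad u_n:\mathbf 1\to Q_n .$$
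Let $Q=\bigotimes_nQ_n$ be the colimit of the finite tensor products along the $u_n$, with its map $u:\mathbf 1\to Q$. Comparing bases identifies $Q$ with the cone of $\Lambda(J(\mathfrak U))\to\Lambda(X)$. We claim that $u=0$.

Separating even and odd indices gives $u=u_{\rm ev}\otimes u_{\rm odd}$. We have $Q_n\simeq M_n[1]$, where $M_n=\ker(\bigoplus_\alpha\Lambda_{U_\alpha}\to\Lambda_X)$ has free stalks. By Lemma 2.1, $u_n$ is a class in $H^1(X,M_n)$, and finite tensor products of the $u_n$ are cup products, up to sign.

Apply (3) to the even and to the odd subsequence, and intersect the two covers termwise. We obtain an increasing open cover $(V_m)$ such that $u_{\rm ev}$ and $u_{\rm odd}$ both vanish on each $V_m$.

Put $P=\bigoplus_m\Lambda(V_m)$. Descent for this cover gives a triangle
$$P\xrightarrow{\,1-\mathrm{shift}\,}P\longrightarrow\mathbf 1\xrightarrow{\ \theta\ }P[1].$$
The map $u_{\rm ev}$ vanishes on $P$, so it factors through $\theta$. Also $\mathrm{id}_P\otimes u_{\rm odd}=0$, because $\Lambda(V_m)\otimes\Lambda(V_m)=\Lambda(V_m)$. Therefore $u$ factors through
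$$\theta\otimes u_{\rm odd}=(\mathrm{id}_{P[1]}\otimes u_{\rm odd})\circ\theta=0.$$

*Step 2: $N(X)$ is acyclic for every locally acyclic Čech complex $N$.* Let $z\in N_0(X)$ be a cycle. The stalks of $Y_z$ are contractible Kan complexes, so Lemma 5.1 gives a map $J^\circ(\mathfrak U)\to Y_z$. By Lemma 2.3, $z:\Lambda(X)\to N$ factors through the cone of $\Lambda(J^\circ(\mathfrak U))\to\Lambda(X)$.

Since $L\Lambda(\emptyset)=0$, this cone becomes $Q$ after applying $L$. So $z$ factors through $u=0$. Shifting handles the other degrees.

*Step 3: $N(U)$ is acyclic for every cozero set $U$.* Write $U=\{f>0\}$ with $f\ge0$ continuous, and put $U_m=\{f>1/m\}$. Fix $m$, let $W=\{f<1/m\}$, and set
$$N'=L\,\mathrm{cone}(N\otimes\Lambda(W)\to N).$$
This is a locally acyclic Čech complex. Since $L$ commutes with restriction to open sets, $N'|_W\simeq0$ and $N'|_{U_m}\simeq N|_{U_m}$.

Mayer–Vietoris for $X=W\cup U_{m+1}$ and Step 2 give $N'(U_{m+1})\simeq N'(X)\simeq0$. The restriction $N(U_{m+1})\to N(U_m)$ factors through $N'(U_{m+1})$, so it is null. Thus $N(U)\simeq\mathrm{holim}_mN(U_m)\simeq0$.

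As $N$ is acyclic on all cozero sets, it is acyclic. ∎

## 7. Examples

**Unbounded Galois cohomological dimension.** Let $A\subset\prod_n\mathbb C(t_1,\dots,t_n)$ be the ring of sequences that are eventually equal to a fixed complex number. Its spectrum is $\mathbb N\cup\{\infty\}$, which has Krull dimension zero. Every neighbourhood of $\infty$ has infinite étale cohomological dimension, and [CM, Cor. 1.10] does not apply. By Theorem B, Čech descent suffices and $\mathrm{Spec}\,A$ is nilpotent.

**Dependence on the coefficients.** Over $k=\mathbb C(t_1,t_2,\dots)$, the products of Kummer classes $(t_1)\cup\dots\cup(t_n)\in H^n(k,\mathbb F_p)$ are all nonzero, as one sees by taking iterated residues. By Theorem B(2), Čech descent on the étale site of $k$ suffices for $\mathbb Q$ but for no $\mathbb F_p$.

**Infinite-dimensional hypercomplete spaces.** Every metrizable space that is a countable union of finite-dimensional subspaces has property C [AG]. So does Pol's compactum [Po], which is not such a union. By Theorem E, all these spaces are hypercomplete.

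**The Hilbert cube.** Pull back the generator of $H^1([0,1],\Lambda_{(0,1)})$ along each coordinate projection. For $\Lambda\ne0$, all finite products of distinct such classes are nonzero, as one sees by restricting to a finite-dimensional cube. So Theorem D recovers Lurie's counterexample.

**Complexes versus spaces.** Dranishnikov [Dr] constructed an infinite-dimensional compact metric space of finite integral cohomological dimension. It does not have property C, because the two dimensions agree on C-compacta (Ancel; see [BD, §2.6]). By Theorems D and E, Čech descent suffices on it for complexes over every ring, although its ∞-topos is not hypercomplete.
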